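# Exact relaxation law and Hilbert-space structure of polar lattice bosons with interaction-induced tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains indicate that density-dependent tunneling makes dipolar lattice bosons delocalize more as the dipoles get stronger, and that it splits the Hilbert space in two at one critical dipole strength. We treat both effects analytically, with the full $1/r^3$ tail and no occupation cutoff. For deep lattices we derive the leading term of the density inhomogeneity in the thermodynamic limit, with a rigorous error bound. At every filling, the relaxation rate passes through a minimum and then grows with the dipole strength. The known critical point belongs to an infinite series, and we find all decoupled sectors at each point of the series, on any connected lattice. Finally, we prove that near these points the decoupling survives a finite density of defects and a finite detuning, for times that diverge as both vanish, uniformly in the system size.

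## I. Introduction

Isolated many-body systems can retain memory of their initial state because of disorder [1] or kinetic constraints [2]. Interactions may also act as a self-generated disorder [3], a mechanism that has been controlled rigorously for certain models with short-range interactions [4].

Polar lattice gases offer a realistic setting for such dynamics. For hard-core bosons, numerical studies find that strong dipolar interactions shatter the Hilbert space and arrest relaxation [5,6]. Aramthottil, Łącki, Santos and Zakrzewski [7] found that soft-core bosons behave differently once the density-dependent tunneling (DDT) $T$ is added to the bare tunneling $t$. In their simulations a larger dipole strength $V$ favors delocalization. They also noted that hard-core and soft-core states decouple exactly at $T/t=-1$, where the latter relax very slowly. Their soft-core results are limited to 16 sites, and they are interpreted through a mean-field hopping rate (see also the review [8]). This leaves open whether the effects survive in large systems, and whether the slow soft-core dynamics hides further exact sectors.

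In this work we prove three results that address these questions. Theorem 1 gives the strong-coupling relaxation law in the thermodynamic limit, and shows that DDT reverses the dependence of the relaxation rate on $V$. Theorem 2 lists all decoupled sectors for every ratio $T/t$, every filling and every connected lattice. Theorem 3 shows that the decoupling is stable in large systems, under a condition satisfied at the critical point studied in Ref. [7].

Section II fixes the model and the notation. The relaxation law and its consequences are presented in Sec. III. Section IV treats the critical dipole strengths, and Sec. V concludes. Theorem 1 is proved in the Appendix.

## II. Model

We study the extended Bose-Hubbard chain of Ref. [7], with $L$ sites, open boundaries and $\hbar=1$:

$$
H=D+K,\qquad D=\frac U2\sum_x n_x(n_x-1)+V\sum_{x<y}\frac{n_xn_y}{|x-y|^3},
$$

$$
K=\sum_{x=1}^{L-1}K_x,\qquad K_x=-[t+T(n_x+n_{x+1}-1)]\,\kappa_x .
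\tag{1}
$$

Here $V>0$, $\kappa_x=a_{x+1}^\dagger a_x+\mathrm{H.c.}$, and bond $x$ joins sites $x$ and $x+1$. We have written the DDT in its standard form [9], using $a_x^\dagger(n_x+n_{x+1})a_{x+1}=(n_x+n_{x+1}-1)a_x^\dagger a_{x+1}$.

We call the hop $(k+1,l)\to(k,l+1)$ on a bond the *channel* $(k,l)$. Its matrix element is $-t_{kl}$, where

$$
t_{kl}=c_{kl}\,[t+(k+l)T],\qquad c_{kl}=\sqrt{(k+1)(l+1)} .
\tag{2}
$$

The hop changes $D$ by $V[h_x+(1-u)(k-l)]$, where $u=U/V$ and

$$
h_x=\sum_{s\ge1}f_s\,(n_{x+1+s}-n_{x-s}),\qquad f_s=\frac1{s^3}-\frac1{(s+1)^3}.
\tag{3}
$$

Thus $h_x$ is the field exerted on the bond by all other sites.

In an optical lattice $T$ is negative and nearly linear in $V$ [7,10]. When discussing the dependence on $V$ we set $T=-\beta V$, where $\beta>0$ decreases with the lattice depth. The theorems themselves treat $t$ and $T$ as independent. Below, $C$ and $c$ denote positive constants that never depend on $L$.

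## III. Particle dynamics

In this section we determine how a typical Fock state relaxes when

$$
\varepsilon=(|t|+|T|)/V
$$

is small, which corresponds to strong dipoles in a deep lattice.

### A. Homogeneity

We draw the initial occupations independently with probabilities $(1-z)z^n$, where $z=\rho/(1+\rho)$. The mean filling is $\rho$ and the variance is $\sigma^2=\rho(1+\rho)$. All Fock states with the same particle number $N$ are then equally likely. Writing $\mathbb E$ for this average, we define

$$
\mathcal I(\tau)=\frac1{L\sigma^2}\sum_x\mathbb E\big(\langle n_x(\tau)\rangle-\rho\big)^2,
$$

$$
\mathcal C(\tau)=\frac1{L\sigma^2}\sum_x\mathbb E\big[(\langle n_x(\tau)\rangle-\rho)(\langle n_x(0)\rangle-\rho)\big].
\tag{4}
$$

The first quantity is the inhomogeneity of Ref. [7], with numerator and denominator averaged separately. The second is the density autocorrelation.

Let $p$ be the probability density of the field (3) on the infinite chain. Its Fourier transform is

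$$
\prod_{s\ge1}\frac{(1-z)^2}{1+z^2-2z\cos(f_s\xi)} .
$$

We show in the Appendix that $p$ is smooth, even and strictly positive. We assign to each channel the weight

$$
w_{kl}=4(1-z)^4z^{k+l}\,p\big((1-u)(k-l)\big).
$$

Finally, in terms of the Rabi probability $P(y,s)=\sin^2\!\big(s\sqrt{1+y^2}\big)/(1+y^2)$, we define

$$
G(s)=\int_{\mathbb R}P\,dy,\qquad F(s)=\int_{\mathbb R}P(1-P)\,dy .
$$

**Theorem 1.** *Let $\rho>0$, $0\le U\le V/2$, $0<\varepsilon\le1$ and $0\le\varepsilon V\tau\le\varepsilon^{-1/20}$. Then*

$$
\begin{aligned}
1-\mathcal I(\tau)&=\frac2V\sum_{k,l\ge0}w_{kl}\,|t_{kl}|\,F(|t_{kl}|\tau)+r_1,\\
1-\mathcal C(\tau)&=\frac1V\sum_{k,l\ge0}w_{kl}\,|t_{kl}|\,G(|t_{kl}|\tau)+r_2,
\end{aligned}
\tag{5}
$$

*where $\limsup_{L\to\infty}|r_i|\le C(1+\varepsilon V\tau)^2\varepsilon^{23/20}$ and $C$ depends only on $\rho$.*

The substitution $y=\sinh\phi$ gives $G'(s)=\pi J_0(2s)$, with $J_0$ the Bessel function. Since $P\le s^2$, both $F$ and $G$ equal $\pi s+O(s^3)$. At large $s$ the oscillations average out, so that $G\to\pi/2$ and $F\to5\pi/16$. For $\varepsilon V\tau\ge1$ the main terms of Eq. (5) are therefore of order $\varepsilon$, whereas the remainders are $o(\varepsilon)$ throughout the stated window.

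Sums over independent two-level systems are a familiar approximation for strongly disordered chains [11]. Here the detunings are produced by the moving particles themselves. Theorem 1 shows that such a sum is nevertheless exact at leading order.

### B. Dependence on the dipole strength and the lattice depth

Let $t>0$, fix $U/t\ge0$, and put $T=-\beta V$ with $V=vt/\beta$. The critical point of Ref. [7] is then $v=1$. We fix $v$ and $t\tau$, let $L\to\infty$, and then let $\beta\to0$. By Theorem 1, $(1-\mathcal I)/\beta$ tends to

$$
\Lambda=\frac2v\sum_{k,l}w_{kl}c_{kl}\,|1-(k+l)v|\;F\big(c_{kl}|1-(k+l)v|\,t\tau\big),
\tag{6}
$$

with $w_{kl}$ evaluated at $u=0$.

**Without DDT.** For $T=0$ and the same $V$, the factors $|1-(k+l)v|$ are replaced by 1. Then $\Lambda\propto1/v$ at every time, so stronger dipoles localize better.

**Relaxation rate.** With DDT, the expansion of $F$ gives

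$$
\Lambda=2\pi t\tau\Big(\frac{M_0}{v}-2M_1+M_2v\Big)+O\big((t\tau)^3\big),\qquad
M_j=\sum_{k,l}w_{kl}c_{kl}^2(k+l)^j>0 .
\tag{7}
$$

The rate is smallest at $v_*=\sqrt{M_0/M_2}$. Beyond this point it increases, asymptotically linearly in $V$.

In particular, take any $v_2>v_1\ge v_*$, then a small enough $t\tau>0$, and then a deep enough lattice. The inhomogeneity of a long chain is strictly smaller at $v_2$ than at $v_1$. Delocalization enhanced by stronger dipoles thus persists in the thermodynamic limit, at every filling.

**Plateau.** For $t\tau\to\infty$, Eq. (6) becomes

$$
\Lambda_\infty=\frac{5\pi}8\sum_{m\ge0}W_m\Big|\frac1v-m\Big|,\qquad W_m=\sum_{k+l=m}w_{kl}c_{kl}>0 .
\tag{8}
$$

The plateau has a kink at every ratio $T/t=-1/m$. At large $V$ the loss $1-\mathcal I$ saturates at $(5\pi\beta/8)\sum_m mW_m$, a nonzero value set by the lattice depth.

For $v>1$, the slope of $\Lambda_\infty$ with respect to $1/v$ has the sign of $W_0-\sum_{m\ge1}W_m$. Keeping only the channels $k=l$ gives

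$$
\sum_{m\ge1}W_m>W_0\sum_{k\ge1}(k+1)z^{2k}=W_0\big[(1-z^2)^{-2}-1\big].
$$

The bracket exceeds 1 for $\rho\ge6/5$. At these fillings the plateau loss also grows with $V$ for all $v>1$. Since $\Lambda_\infty$ is convex and piecewise linear in $1/v$, the inhomogeneity is then maximal at one of the ratios $T/t=-1/m$.

### C. Later times and comparison with mean field

A weaker bound holds for all later times, and it does not require a deep lattice. Write $\mathcal C(\tau)=\int\cos(\nu\tau)\,d\mu(\nu)$, where the probability measure $\mu$ is the spectral measure of $n_x-\rho$ under $[H,\cdot]$, averaged over $x$. Denote its moments by $\mu_j$.

The currents $i[K_x,n_{x+1}]$ on different bonds are orthogonal in the ensemble, and each has mean square $2(1-z)^2\sum_{k,l}z^{k+l+1}t_{kl}^2$. Summing this series gives

$$
\mu_2=4(1-1/L)\,t_{\rm rms}^2,\qquad t_{\rm rms}^2=(t+4\rho T)^2+4\rho(1+\rho)T^2 .
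\tag{9}
$$

Hence $c\varepsilon^2V^2\le\mu_2\le C\varepsilon^2V^2$.

For $\varepsilon\le1$ and $0\le U\le V/2$ we also have $\mu_4\le C\varepsilon^2V^4$. Indeed, the commutator with $D$ multiplies each matrix element of a current by a detuning with finite moments, and the commutator with $K$ involves only three bonds.

For the time average $\overline{\mathcal C}(\tau)=\tau^{-1}\int_0^\infty e^{-s/\tau}\mathcal C(s)\,ds$, the Cauchy-Schwarz inequality now yields

$$
1-\overline{\mathcal C}(\tau)=\int\frac{\nu^2\,d\mu}{\tau^{-2}+\nu^2}\ge\frac{\mu_2^2}{\mu_2\tau^{-2}+\mu_4}\ge c\varepsilon^2
\qquad\text{for all }\tau\ge1/V .
\tag{10}
$$

With DDT the loss is therefore at least $c\beta^2$, however large $V$ and $L$ are. Without DDT it vanishes as $V\to\infty$ at fixed $t\tau$, by Theorem 1. Moreover, the integral in Eq. (10) is nondecreasing in $\tau$, so the loss described by Eq. (5) is never recovered on average.

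Mean-field decoupling [7,10] uses a single hopping rate, equal to $t+2\rho T$ in Ref. [7]. Equation (8) shows that no such rate describes the plateau, since it would produce only one kink. At $\rho=1/2$ and $T=-t$ the mean-field rate vanishes, whereas $t_{\rm rms}=2t$.

## IV. Critical dipole strengths

The kinks in Eq. (8) have an exact origin. If

$$
q=1-t/T
$$

is a positive integer, no hop is possible on a bond that holds exactly $q$ bosons. Reference [7] considered $q=2$, which has a known fermionic analog [12]. The points $q\ge3$ lie at the weaker dipole strengths $V=t/[(q-1)\beta]$, and $q=1$ describes the limit $V/t\to\infty$. Other bosonic models with correlated hopping are known to host fragmentation and scars [13]. In this section we determine how much exact structure the present model has, and how stable it is.

### A. Decoupled sectors

We place the hopping (1) on the bonds of any finite connected graph with $L\ge2$ sites, and we allow $D$ to be any function of the occupations. A *sector* is the span of a maximal set of Fock states linked by nonzero hops. Sectors are the minimal subspaces that stay invariant when arbitrary on-site potentials are added, because a subspace invariant under every $n_x$ is spanned by Fock states.

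A bond is *active* if its total occupation is neither $0$ nor $q$. A Fock state is *frozen* if it has no active bond. A frozen state is an exact eigenstate and forms a sector on its own.

**Theorem 2.** *Fix $N\ge1$ and $(t,T)\ne(0,0)$.*

1. *If $T=0$, or if $q$ is not a positive integer, there is a single sector.*
2. *If $q$ is a positive integer other than 2, all non-frozen states belong to one sector.*
3. *If $q=2$, the non-frozen hard-core states form one sector, and all other non-frozen states form a second one. Either set may be empty.*

*In a frozen state, either all occupations are $0$ or $q$ with no two occupied sites adjacent, or every site is occupied and every bond holds $q$ bosons.*

*Proof.* In a frozen state no site holds more than $q$ bosons. If some site holds $k$ with $0<k<q$, its neighbors hold $q-k$, and this propagates through the graph. The last statement follows.

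Hops are reversible, and the bosons on an active bond can be redistributed at will between its two ends. If no bond can be blocked, all states are linked. This proves item 1 and settles the case $N<q$.

For $q=2$, the only hops out of a hard-core state are $(1,0)\leftrightarrow(0,1)$. These link all hard-core states, because the transpositions along the bonds of a connected graph generate all permutations.

*The case $N=q$.* A state with one occupied site is frozen, and for $L=2$ all states are frozen. We claim that for $L\ge3$ all states with at least two occupied sites are linked.

Choose a site $o$ whose removal leaves the graph connected. All states with $n_o=1$ are linked, since the remaining $q-1$ bosons move freely in the rest of the graph. It remains to reach $n_o=1$.

- If $n_o=0$, move one boson to $o$ from a nearest occupied site along a shortest path. Every bond used holds between $1$ and $q-1$ bosons.
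- If $1<n_o<q$, rearrange the other bosons so as to empty one neighbor of $o$. The bond to that neighbor is then active, and we use it to set $n_o=1$.

This proves the claim. It also applies inside any connected subgraph with at least three sites that holds exactly $q$ bosons.

*The case $N>q$.* If a bond holds more than $q$ bosons, we merge them into one stack. Every bond touching this stack is active, so the stack can travel, collect all other bosons, and end on a prescribed site. It acts like the mobile clusters of kinetically constrained lattice gases [14]. It thus suffices to reach a bond with more than $q$ bosons from each of the states in question.

For $q=1$, any active bond is of this kind.

For $q=2$, a non-frozen soft-core state without such a bond contains singly and doubly occupied sites, and no higher occupations. Take a closest pair consisting of one site of each kind. A shortest path between them has an empty interior. Moving the single boson along this path produces a bond with three bosons.

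For $q\ge3$, suppose that no such bond can be reached. Choose a reachable state with the fewest occupied sites. It has an active bond, and one end of this bond is empty, since otherwise we could merge two stacks. The other end holds a stack of $k<q$ bosons, which moves freely through empty sites. We move it, if necessary, until it is next to a second stack. By minimality this stack holds $q-k$ bosons.

Consider the subgraph formed by these two sites and all empty sites, and let $\Omega$ be the component that contains the two stacks. It has at least three sites and holds $q$ bosons. Since $N>q$, some site $o\in\Omega$ neighbors a third stack, with $k'$ bosons. Pick $j\in\{1,2\}$ with $j+k'\neq q$. By the case $N=q$, we can put $j$ bosons on $o$ and $q-j$ on another site of $\Omega$. The bond between $o$ and the third stack is now active. Merging along it lowers the number of occupied sites, which is a contradiction. ∎

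For example, at $T/t=-1$ the $490314$ states of the half-filled chain with $L=16$ split into three groups:

- the hard-core sector, of dimension $\binom{16}{8}=12870$;
- $\binom{13}{4}=715$ frozen states;
- one soft-core sector, of dimension $476729$.

For $L=14$ and $N=7$ there are no frozen states. The nearly Poissonian soft-core spectrum reported for this size [7] therefore comes from a single sector, and cannot be due to further blocks in the Fock basis.

At half filling the total dimension grows as $(27/4)^{L/2}$, up to powers of $L$. The hard-core sector grows as $2^L$, and the number of frozen states at most as $(27/4)^{L/4}$. The exact fragmentation is thus weak.

### B. Time dynamics

By Theorem 2, displacing one boson can take a frozen or hard-core state into the large sector, and a small detuning from the critical ratio joins all sectors. We now show that the dynamics is much less fragile. Lifetime bounds for perturbed scars usually rely on Lieb-Robinson estimates for bounded local terms [15], which do not apply to the quartic hopping in Eq. (1). We instead track the boundaries of the undamaged regions. Large occupations are controlled by energy conservation, as in Ref. [16].

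We return to the chain (1), fix a positive integer $q$, and introduce the detuning $\delta=t+(q-1)T$. Defects may be defined in either of two ways.

- **(H)** For $q=2$, a bond is a defect if one of its sites is multiply occupied.
- **(F)** For any $q$, fix a pattern $n^\circ$ that is frozen at $\delta=0$. A bond is a defect if its two occupations differ from those of $n^\circ$ in at least one place.

Let $d(\tau)$ be the expected number of defects divided by $L$, and let $Q=\sum_xn_x^2$.

**Theorem 3.** *Assume $0<8T^2<U(2V-U)$ and $|\delta|\le|T|$. For any $N$-boson initial state with $\langle Q\rangle\le ML$, and for all $L$ and $\tau\ge0$,*

$$
d(\tau)\le C\,(1+|T|\tau)\,\big[d(0)+\delta^2\tau^2\big]^{1/4}.
\tag{11}
$$

*The constant depends only on $q$, $M$, $U/|T|$ and $V/|T|$.*

At the critical point of Ref. [7], $U=3t$, $V=8.8t$ and $T=-t$, so the first assumption reads $8<43.8$.

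*Proof.* We first bound $\langle Q(\tau)\rangle$. Let $m_x=n_x+n_{x+1}$ and $W=V-U/2>0$. The amplitude $b_x=T(m_x-q)+\delta$ commutes with $\kappa_x$, and $\kappa_x^2\le4n_xn_{x+1}+2m_x$. Hence

$$
K_x=-b_x\kappa_x\ge-\frac{b_x^2}{W}-\frac W4\kappa_x^2\ge-\frac{b_x^2}W-Wn_xn_{x+1}-\frac W2m_x .
$$

Dropping the positive tail of the interaction gives

$$
D\ge\sum_{x=1}^{L-1}\Big(\frac U4m_x^2+Wn_xn_{x+1}\Big)-\frac U2N .
$$

Since $U/4>T^2/W$, we obtain $H\ge|T|(cQ-CL)$. Also $H\le C|T|Q$. Energy conservation thus implies $\langle Q(\tau)\rangle\le CL$ at all times.

For an integer $\ell\ge1$, call a bond *covered* if it lies within distance $\ell$ of a defect. Let $\mathcal N$ count the covered bonds. In the Fock basis,

$$
\Big|\frac{d\langle\mathcal N\rangle}{d\tau}\Big|\le\sum_{n,n'}|\psi_n||\psi_{n'}|\,|K_{nn'}|\,|\mathcal N(n')-\mathcal N(n)| .
\tag{12}
$$

We treat separately the critical part $-T(m_x-q)\kappa_x$ and the detuning $-\delta\kappa_x$.

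*Critical hops.* Under either definition, a critical hop on bond $x$ can change the set of defects only if $x$ is a defect both before and after the hop. Only the status of the bonds $x\pm1$ can then change. When it does, the shared site holds at most $q+1$ bosons before and after, so the matrix element is at most $C|T|m_x^{3/2}$.

Such a hop affects the coverage of the two bonds $x\pm(\ell+1)$ only. It changes that of $x+\ell+1$ only if the bonds $x+2,\dots,x+\ell+1$ exist and are not defects. We call a defect $x$ with this property a right front, and define left fronts in the same way.

A right front covers the bonds $x+1,\dots,x+\ell$. Each bond lies in at most two of these intervals, because two right fronts are either adjacent or more than $\ell$ apart. Including left fronts, there are at most $4\mathcal N/\ell$ fronts.

We now use $2|\psi_n\psi_{n'}|\le|\psi_n|^2+|\psi_{n'}|^2$ and then Hölder's inequality. The critical hops contribute to Eq. (12) at most

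$$
C|T|\Big\langle\sum_{x\ \rm front}m_x^{3/2}\Big\rangle\le C|T|\,\big(\langle\mathcal N\rangle/\ell\big)^{1/4}L^{3/4}.
$$

*Detuning.* Let $\kappa=\sum_x\kappa_x$. Consider the pairs $n,n'$ linked by one hop for which $\Delta=\mathcal N(n')-\mathcal N(n)>0$. We have $\Delta\le2\ell+3$ and $\sum_{n'}|\kappa_{nn'}|^2\le4Q(n)$.

For fixed $n'$ we also have $\sum_n\Delta\le6\mathcal N(n')$. To see this, choose for each covered bond one defect that covers it. Uncovering the bond requires removing this defect, and at most six hops can do so. By the Cauchy-Schwarz inequality, the detuning contributes at most

$$
2|\delta|\Big(\sum|\psi_n|^2|\kappa_{nn'}|^2\Delta\Big)^{1/2}\Big(\sum|\psi_{n'}|^2\Delta\Big)^{1/2}\le C|\delta|\big(\ell L\langle\mathcal N\rangle\big)^{1/2}.
$$

*Integration.* Let $Y=\sup_{s\le\tau}\langle\mathcal N(s)\rangle/L$ and $\vartheta=1+|T|\tau$. Integrating Eq. (12) gives

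$$
Y\le3\ell\,d(0)+C\vartheta\,(Y/\ell)^{1/4}+C|\delta|\tau\,(\ell Y)^{1/2}.
$$

With $\zeta=d(0)+\delta^2\tau^2$, Young's inequality yields

$$
d(\tau)\le Y\le C\big(\ell\zeta+\vartheta^{4/3}\ell^{-1/3}\big).
$$

For $0<\zeta<1$, the choice $\ell=\lceil\vartheta\zeta^{-3/4}\rceil$ gives Eq. (11). For $\zeta=0$ we let $\ell\to\infty$, and for $\zeta\ge1$ the claim follows from $d\le1$. ∎

Defects thus remain dilute, in a chain of any length, as long as

$$
|T|\tau\ll\min\big\{d(0)^{-1/4},\ |T/\delta|^{1/3}\big\}.
$$

In case (F) the density pattern itself survives. The Cauchy-Schwarz inequality and the bound on $\langle Q\rangle$ give

$$
\sum_x|\langle n_x(\tau)\rangle-n_x^\circ|\le CL\sqrt{d(\tau)} .
$$

For instance, take $q=2$ and any half-filled pattern of isolated doublons, for which $\sum_x(n_x^\circ-\frac12)^2=3L/4$. Displace a small fraction of the bosons so that both single and double occupations occur, but no higher ones. The resulting Fock state lies in the large soft-core sector and has $\sum_x(n_x-\frac12)^2\le3L/4$. Its inhomogeneity, normalized by the initial value as in Ref. [7], is therefore at least $1-C\sqrt{d(\tau)}$. The connected soft-core sector thus contains arbitrarily slow states at fixed $V/t$, even in the thermodynamic limit.

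## V. Conclusions

We have shown that the two effects of interaction-induced tunneling seen in short polar chains persist in large systems. In deep lattices, Eq. (5) gives the relaxation at leading order, with a rate that eventually grows with the dipole strength. Exact decoupling occurs at all ratios $T/t=-1/m$. It produces only frozen states and, for $m=1$, the hard-core sector, and its dynamical signatures withstand dilute defects and a small detuning.

Theorem 1 is asymptotic, and we do not claim that it is quantitatively accurate at the lattice depths simulated in Ref. [7]. Complete homogenization in shallow lattices, as well as the level statistics reported there, remain numerical findings. Theorems 2 and 3 require no strong-coupling limit and apply directly at the critical point of that work.

## Appendix: Proof of Theorem 1

We set $V=1$, $\theta=1+\varepsilon\tau$ and $\Theta=\theta/\varepsilon$, so that $\tau\le\Theta$ and $\theta\le2\varepsilon^{-1/20}$. Constants depend only on $\rho$. For number-conserving operators we use the Hilbert norm

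$$
\|O\|^2=\mathbb E\langle n|O^\dagger O|n\rangle .
$$

The weight of a Fock state depends only on $N$. The evolution $e^{s\mathcal L}$, with $\mathcal L=i[H,\cdot]$, is therefore an isometry.

Let $\mathcal P$ project an operator onto its diagonal, and let $X_x=n_x(\tau)-n_x$. Stationarity gives $(n_x-\rho,X_x)=-\frac12\|X_x\|^2$, and hence

$$
1-\mathcal C=\frac1{2L\sigma^2}\sum_x\|X_x\|^2,\qquad
1-\mathcal I=\frac1{L\sigma^2}\sum_x\big(\|X_x\|^2-\|\mathcal PX_x\|^2\big).
\tag{A1}
$$

With the current $j_x=i[K_x,n_{x+1}]$, the continuity equation reads

$$
X_x=\Phi_{x-1}-\Phi_x,\qquad\Phi_x(\tau)=\int_0^\tau e^{s\mathcal L}j_x\,ds .
$$

We will compare $\Phi_x$ with the transfer that occurs when hopping is allowed on bond $x$ only,

$$
A_x(s)=e^{is(D+K_x)}\,n_{x+1}\,e^{-is(D+K_x)}-n_{x+1}.
$$

Norms of explicit operators are evaluated with the infinite-chain law of the fields. This is justified in part 4.

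### 1. Distribution of the fields

**Lemma 1.** *Let $x\neq y$, and omit any set of at most six sites from the sums (3). The joint density of $(h_x,h_y)$ and its marginals are bounded, uniformly in $x$, $y$ and the omitted sites. The density $p$ is smooth, even and strictly positive, and it has a bounded derivative.*

*Proof.* Let $r=y-x>0$. The joint characteristic function at $(\xi,\xi')$ is a product over sites of factors $\chi(\phi)=(1-z)/(1-ze^{i\phi})$. Put $\lambda=\max(|\xi|,|\xi'|)$.

If $|\xi|\ge|\xi'|$ we keep only the sites $x-s$, and otherwise only the sites $y+1+s$, with $s\ge1$. In both cases $|\phi|=\lambda g_s$, where for some $b\in[-1,1]$

$$
g_s=f_s+bf_{s+r}=\frac12\int_0^\infty \nu^2e^{-s\nu}(1-e^{-\nu})(1+be^{-r\nu})\,d\nu .
$$

The integrand is nonnegative, so $g_s$ is decreasing and log-convex. Moreover $cs^{-5}\le f_s-f_{s+1}\le g_s\le2f_s$. For $s\ge2$, log-convexity gives

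$$
g_{s+1}/g_s\ge(g_s/g_1)^{1/(s-1)}\ge1-C(\ln s)/s .
$$

The first index $s_0$ with $\lambda g_{s_0}\le2$ satisfies $s_0\ge c\lambda^{1/5}$. For large $\lambda$, at least $cs_0/\ln s_0\ge c\lambda^{1/6}$ indices therefore have $\lambda g_s\in[1,2]$. On this interval $|\chi|$ is bounded away from 1. Even with six factors removed, the characteristic function is at most $C\exp(-c\lambda^{1/6})$ in modulus. Fourier inversion gives the stated bounds and the smoothness.

The Fourier transform of $p$ is even and nonnegative, so $p$ is even and $p(0)>0$. The difference of two occupations equals $j$ with probability proportional to $z^{|j|}$, which implies $p(h\pm f_s)\ge z\,p(h)$. Since $f_s\to0$, positivity spreads from a neighborhood of $0$ to the whole line. ∎

### 2. A single bond

For given initial and final occupations of bond $x$, a matrix element of $A_x(s)$ is a function $\alpha(h_x)$. We write $\|\cdot\|_2$ for the $L^2(dh)$ norm. The symbol "poly" denotes a factor bounded by a fixed polynomial in the occupations of the sites involved. Such factors have finite averages.

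**Lemma 2.** *For $s\le\tau$ and real $b$,*

$$
\|\alpha\|_2\le{\rm poly}\;\varepsilon^{1/2},\qquad
\|\alpha(\cdot+b)-\alpha\|_2\le{\rm poly}\;\varepsilon^{1/2}\min(1,\Theta|b|).
\tag{A2}
$$

*At time $\tau$, up to errors $O(\theta\varepsilon^{3/2})$,*

$$
\begin{aligned}
\|A_x\|^2&=\sigma^2\sum_{k,l} w_{kl}|t_{kl}|\,G(|t_{kl}|\tau),\\
\|A_x\|^2-\|\mathcal PA_x\|^2&=\sigma^2\sum_{k,l} w_{kl}|t_{kl}|\,F(|t_{kl}|\tau).
\end{aligned}
\tag{A3}
$$

*Proof.* Fix the number $m\ge1$ of bosons on the bond. Its channels have $k+l=m-1$ and resonate at the points $h=(1-u)(l-k)$, whose spacing is at least 1. For given $h$, let $K^*$ be the part of $K_x$ that belongs to the nearest resonance. Every other channel is detuned by at least $g(h)$, defined as the larger of $1/2$ and the distance from $h$ to the nearest resonance.

We can thus write $K_x-K^*=i[D,Z]$, where $Z$ has matrix norm at most ${\rm poly}\,\varepsilon/g$. Integrating the identity

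$$
\frac d{ds}\Big[e^{is(D+K_x)}Ze^{-is(D+K^*)}\Big]
=e^{is(D+K_x)}\big(K_x-K^*+iK_xZ-iZK^*\big)e^{-is(D+K^*)}
$$

and using Duhamel's formula, we find that the two evolutions differ by at most ${\rm poly}\,\theta\varepsilon/g$. Let $A^*$ be defined like $A_x$, with $K^*$ in place of $K_x$. Since $\int g^{-2}dh\le Cm$, the matrix elements of $A_x-A^*$ have $L^2$ norm at most ${\rm poly}\,\theta\varepsilon$.

The operator $A^*$ acts on the two states of one channel, with detuning $\omega=h+(1-u)(k-l)$. In either state, Rabi's formula gives $\langle A^{*2}\rangle=P$ and $\langle A^*\rangle=\pm P$, where

$$
P=P\Big(\frac\omega{2|t_{kl}|},|t_{kl}|s\Big)\le\frac{4t_{kl}^2}{4t_{kl}^2+\omega^2}.
$$

For $t_{kl}=0$ we read $P=0$. As $\int P\,d\omega\le2\pi|t_{kl}|$, the first bound in Eq. (A2) follows.

Up to a scalar, $D+K_x$ equals $h\,n_{x+1}$ plus a Hermitian matrix independent of $h$. Hence $\alpha$ is an entire function of exponential type at most $2m\tau$. By the Paley-Wiener theorem, its Fourier transform is supported in $[-2m\tau,2m\tau]$. Plancherel's identity then gives the second bound.

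For Eq. (A3) we replace $A_x$ by $A^*$, at a cost $O(\theta\varepsilon^{3/2})$. In each channel we then replace $p(h)$ by its value at resonance and extend the integral to the whole line. This costs at most $C\int|\omega|^{1/2}P\,d\omega\le C|t_{kl}|^{3/2}$. Both states of the channel have probability $(1-z)^2z^{k+l+1}=\sigma^2(1-z)^4z^{k+l}$, and $d\omega=2|t_{kl}|\,dy$. Summing over channels gives Eq. (A3). ∎

### 3. Influence of the other bonds

**Lemma 3.** *In the bulk, $\|\Phi_x-A_x\|\le C\theta^2\varepsilon^{13/20}$.*

*Proof.* We drop the index $x$ on $\Phi$, $A$ and $j$, and put $K'=K-K_x$. From $\dot\Phi=\mathcal L\Phi+j$ and $\dot A=\mathcal LA+j-i[K',A]$ we obtain

$$
\Phi(\tau)-A(\tau)=\int_0^\tau e^{(\tau-s)\mathcal L}\,i[K',A(s)]\,ds .
\tag{A4}
$$

Nearby bonds are usually far from resonance. We exploit this by an integration by parts with regularized denominators, in the spirit of Ref. [4]. Set $\eta=\varepsilon^{1/2}$ and $R=\varepsilon^{-1/3}$, and define

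$$
\langle n'|S_y|n\rangle=\frac{\langle n'|K_y|n\rangle}{\eta+i[D(n')-D(n)]},\qquad S=\sum_{0<|y-x|\le R}S_y .
$$

Then $K'=\eta S+i[D,S]+K_{\rm far}$, with $K_{\rm far}=\sum_{|y-x|>R}K_y$. For $B(s)=i[S,A(s)]$, the Leibniz rule gives

$$
i[K',A]=-(\partial_s-\mathcal L)B+E,
$$

$$
E=\eta B+i[S,j]+[S,[K',A]]+[[K,S],A]+i[K_{\rm far},A].
$$

Since $B(0)=0$ and $e^{s\mathcal L}$ is an isometry, Eq. (A4) implies

$$
\|\Phi(\tau)-A(\tau)\|\le\|B(\tau)\|+\int_0^\tau\|E(s)\|\,ds .
\tag{A5}
$$

A matrix element of $S_y$ is a function $\gamma(h_y)=-t_{kl}/[\eta\pm i(h_y+{\rm const})]$. Since $|\gamma'|\le|\gamma|/\eta$, it obeys

$$
\|\gamma\|_2\le{\rm poly}\;\varepsilon\eta^{-1/2},\qquad
\|\gamma(\cdot+b)-\gamma\|_2\le{\rm poly}\;\varepsilon\eta^{-1/2}\min(1,|b|/\eta).
\tag{A6}
$$

We assign the sizes $\varepsilon$ to $K_y$ and $j$, $\varepsilon\eta^{-1/2}$ to $S_y$, and $\varepsilon^{1/2}$ to $A$. Two rules bound all terms in Eq. (A5).

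*Products.* Each product has at most three factors, including at most one $A$ and at most one $S_y$, with $y\ne x$. Condition on the initial occupations of the at most six sites involved. Every matrix element is then a sum of polynomially many terms. Each term is a product of hopping amplitudes with $\alpha(\tilde h_x+b)$, $\gamma(\tilde h_y+b')$ or both. Here $b,b'$ are constants, and $\tilde h$ is the field of the remaining sites. By Lemma 1, the mean square of such a term is bounded by a constant times the product of the squared amplitudes and squared $L^2$ norms. After averaging over the conditioned occupations, the norm of the product is at most $C$ times the product of the sizes.

*Commutators.* Consider two bonds at distance $r\ge2$. Rearranging one of them shifts the field on the other by at most ${\rm poly}\,r^{-5}$, because $f_s-f_{s+1}=O(s^{-5})$. For example, the matrix elements of $[S_y,A]$ are

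$$
[\gamma(h_y+b')-\gamma(h_y)]\,\alpha(h_x)-\gamma(h_y)\,[\alpha(h_x+b)-\alpha(h_x)],
$$

with $|b|,|b'|\le{\rm poly}\,r^{-5}$. The argument for products applies equally to these differences, also when a third factor is present. By Eqs. (A2) and (A6), and since $1/\eta\le\Theta$, a commutator gains a factor $\min(1,\Theta r^{-5})$. If it does not involve $A$, it gains $\min(1,\eta^{-1}r^{-5})$.

Finally, $[S_y,A]$, $[S_y,j]$ and $[K_y,A]$ transfer one boson across bond $y$, and none across any bond other than $x$ and $y$. Terms with different $y$ are therefore orthogonal. We use this fact for the single commutators, and the triangle inequality for the double ones:

$$
\begin{aligned}
\|B\|&\le C\varepsilon^{3/2}\eta^{-1/2}\Theta^{1/10},\\
\|[S,j]\|&\le C\varepsilon^2\eta^{-3/5},\\
\|[S,[K',A]]\|+\|[[K,S],A]\|&\le CR\,\varepsilon^{5/2}\eta^{-1/2}\Theta^{1/5},\\
\|[K_{\rm far},A]\|&\le C\varepsilon^{3/2}\Theta R^{-9/2}.
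\end{aligned}
$$

In Eq. (A5), the first line is multiplied by $1+\eta\tau\le2\eta\Theta$, and the others by $\tau\le\Theta$. The four contributions are at most $C\theta^2$ times $\varepsilon^{13/20}$, $\varepsilon^{7/10}$, $\varepsilon^{43/60}$ and $\varepsilon$, respectively. The first is the largest. ∎

### 4. Completion of the proof

Equation (A5) holds for every finite $L$, and its right-hand side no longer contains the full evolution. At fixed $\varepsilon$ and $\tau$, the functions $\alpha$, $\gamma$ and their derivatives are bounded by polynomials in the local occupations. The sums over distant bonds then have terms $O(r^{-5})$, uniformly in $L$.

By dominated convergence, the norms on this right-hand side, and those in Eq. (A3), tend to their infinite-chain values as the distance of $x$ from both ends grows. Sites within a fixed distance of the ends do not contribute to Eq. (A1) as $L\to\infty$, since $\|X_x\|\le2\sigma$.

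We have $\|A_x\|\le C\varepsilon^{1/2}$ and $\theta^2\varepsilon^{3/20}\le4$. By Lemma 3, replacing $X_x$ with $A_{x-1}-A_x$ thus changes $\|X_x\|^2$ and $\|\mathcal PX_x\|^2$ by $O(\theta^2\varepsilon^{23/20})$.

It remains to bound the cross term between $A_{x-1}$ and $A_x$. Their off-diagonal parts transfer bosons across different bonds, so only the diagonals overlap. In a Fock state, $|\langle A_x\rangle|\le\langle A_x^2\rangle$, because the number of transferred bosons is an integer. By Eq. (A2), each diagonal element of $A_x$ therefore has $L^1(dh)$ norm at most ${\rm poly}\,\varepsilon$. Conditioning on the three sites involved and applying Lemma 1, we find that the cross term is $O(\varepsilon^2)$.

Hence $\|X_x\|^2=2\|A_x\|^2$ and $\|\mathcal PX_x\|^2=2\|\mathcal PA_x\|^2$, up to $O(\theta^2\varepsilon^{23/20})$. Inserting Eq. (A3) into Eq. (A1) proves Theorem 1. ∎

## References

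[1] D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[2] S. Moudgalya, B. A. Bernevig, and N. Regnault, Rep. Prog. Phys. **85**, 086501 (2022).

[3] Yu. Kagan and L. A. Maksimov, Sov. Phys. JETP **60**, 201 (1984).

[4] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014); A. Bols and W. De Roeck, arXiv:1612.04731.

[5] W.-H. Li, X. Deng, and L. Santos, Phys. Rev. Lett. **127**, 260601 (2021).

[6] H. Korbmacher *et al.*, Phys. Rev. A **107**, 013301 (2023); C. Cheng, arXiv:2306.10691; S. Gupta, A. S. Aramthottil, and L. Santos, arXiv:2610.18747.

[7] A. S. Aramthottil, M. Łącki, L. Santos, and J. Zakrzewski, *The role of interaction-induced tunneling in the dynamics of polar lattice bosons*, arXiv:2209.11644.

[8] T. Chanda, L. Barbiero, M. Lewenstein, M. J. Mark, and J. Zakrzewski, arXiv:2405.07775.

[9] O. Dutta *et al.*, Rep. Prog. Phys. **78**, 066001 (2015).

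[10] R. Kraus, T. Chanda, J. Zakrzewski, and G. Morigi, arXiv:2112.10386.

[11] L. Benini *et al.*, arXiv:2106.09384; A. Haldar, T. Scoquart, F. Alet, and N. Laflorencie, arXiv:2601.05177.

[12] L. Arrachea and A. A. Aligia, Phys. Rev. Lett. **73**, 2240 (1994).

[13] A. Hudomal, I. Vasić, N. Regnault, and Z. Papić, arXiv:1910.09526; W. N. Faugno, H. Katsura, and T. Ozawa, arXiv:2503.05252.

[14] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004).

[15] C.-J. Lin, A. Chandran, and O. I. Motrunich, arXiv:1910.07669; M.-Y. Mao, Z. Sun, and W.-L. You, arXiv:2602.21962.

[16] T. Kuwahara and M. Lemm, arXiv:2405.04672.
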